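\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\iqc}{\mathsf{IQC}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\kp}{\mathsf{kp}}
\newcommand{\ip}{\mathsf{ip}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\grz}{\mathsf{grz}}
\newcommand{\Mon}{\mathsf{Mon}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\G}{\mathfrak{G}}
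\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\begin{document}

\title[Undecidable monadic fragments]{Failure of decidability and finite axiomatizability for monadic fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B55; 03B45; 03B25; 03D35; 06D20}
\keywords{Intermediate predicate logic; one-variable fragment; Kreisel--Putnam logic; independence of premise; monadic Heyting algebra; G\"odel translation}

\begin{abstract}
The one-variable, or monadic, fragment of intuitionistic predicate logic is decidable and finitely axiomatizable. We prove that both properties are lost when the Kreisel--Putnam axiom or the principle of independence of premise is added. We also construct a finitely axiomatizable intermediate logic $\L$ of depth $5$ whose monadic calculus is locally tabular, although the least predicate extensions of $\L$ and of all its modal companions have undecidable monadic fragments. For this $\L$, it is undecidable whether a finite monadic Heyting algebra has a functional representation over an $\L$-algebra. In contrast, every tabular intermediate logic gives rise to a decidable and finitely axiomatizable monadic fragment.
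\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wajsberg \cite{Waj33} showed that the part of classical predicate logic that can be written with a single individual variable is a notational variant of $\mathsf{S5}$. This part of a predicate logic is called its \emph{monadic fragment}. Bull \cite{Bul66} proved that the monadic fragment of the intuitionistic predicate calculus $\iqc$ is axiomatized by Prior's calculus $\mipc$. Since $\mipc$ has the finite model property \cite{Ono77,FS78}, this fragment is decidable. With two variables, on the other hand, $\iqc$ is already undecidable \cite{KKZ05,RS19}.

These results started the project of studying nonclassical quantification through propositional calculi. Ono and Suzuki \cite{OS88,Suz90} identified the monadic fragments of many intermediate predicate logics, and the logics of linear frames were treated in \cite{CMRT22}. Bezhanishvili and Harding \cite{BH02} proved that every monadic Heyting algebra has a functional representation. Cintula, Metcalfe, and Tokuda \cite{CMT24}, looking for a general method of axiomatizing monadic fragments, extended this theorem to varieties with the superamalgamation property. On the modal side, Bezhanishvili and Khan \cite{BK24} proved that the monadic Grzegorczyk logic has the finite model property and axiomatizes the monadic fragment of the predicate Grzegorczyk logic. The obvious modal calculus is sometimes too weak \cite{BK25,SS26}, but in the examples of \cite[Rem.~5.11]{BK25} one more axiom repairs it.

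Bezhanishvili and Carai \cite{BC24a,BC24b} used monadic calculi to test how much of the theory of the G\"odel translation survives the addition of quantifiers, and found that the Blok--Esakia Theorem and Esakia's theorem do not. We consider a question that underlies this approach. Let $\L$ be a decidable and finitely axiomatizable intermediate logic, and let $\Q\L$ be its least predicate extension. Is the monadic fragment of $\Q\L$ described by some finite calculus, and is it decidable?\footnote{Decidability of $\L$ has to be assumed, since there are undecidable finitely axiomatizable intermediate logics (see \cite[Ch.~16]{CZ97}).}

We show that both answers are negative for one of the oldest intermediate logics. The \emph{Kreisel--Putnam logic} $\KP$ \cite{KP57} is axiomatized over the intuitionistic propositional calculus $\ipc$ by
\[
\kp = (\neg p\to r_1\vee r_2)\to(\neg p\to r_1)\vee(\neg p\to r_2),
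\]
and it is decidable by a theorem of Gabbay \cite{Gab70}. We prove that the monadic fragment of $\Q\KP$ is undecidable and not finitely axiomatizable. The same is true of the extension of $\iqc$ by the principle of \emph{independence of premise}
\[
\ip = (\neg p\to\exists x A(x))\to\exists x(\neg p\to A(x)),
\]
familiar from modified realizability (see \cite{Tro73}). This is so even though $\ip$ has one variable and the propositional fragment of $\iqc+\ip$ is just $\ipc$. Both results persist when the constant domain axiom is added.

We then ask which finiteness conditions on $\L$ exclude such behavior. Tabularity does, but finite depth does not. We construct a finitely axiomatizable logic $\L^*$ of depth $5$ such that every finitely axiomatizable extension of $\mipc+\L^*$ is decidable, while the monadic fragment of $\Q\L^*$ is undecidable and has no axiomatization in finitely many letters. Undecidability extends to the predicate extensions of all modal companions of $\L^*$, including its image $\sigma\L^*$ under the Blok--Esakia isomorphism. Moreover, functional representability over $\L^*$-algebras is undecidable for finite monadic Heyting algebras. This is a one-variable counterpart of the theorem of Hirsch and Hodkinson \cite{HH01} on finite relation algebras.

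Undecidable one-variable logics are known over polymodal bases, the standard example being $(\mathsf{S5}\times\mathsf{S5})\times\mathsf{S5}$ (see \cite[Ch.~8]{GKWZ03}). We know of no published example arising from a decidable intermediate logic. Our argument exploits the fact that the proof of a one-variable formula may use instances of $\kp$ with many variables. These variables serve as the memory of a counter machine. The countermodels are built on powerset frames, which come from Medvedev's and Skvortsov's logics of problems \cite{Skv79} and are also used in inquisitive logic \cite{Cia22}. The idea of refuting finite axiomatizability by counting the variables in proofs goes back to algebraic logic (cf.\ \cite{Mon69}).

Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:machines} we associate a monadic formula with each counter machine and derive it when the machine halts. Section~\ref{sec:KP} proves the results on $\kp$ and $\ip$ (Theorems~\ref{thm:undec} and~\ref{thm:nfa}). Section~\ref{sec:tabular} treats tabular logics (Theorem~\ref{thm:tabular}), and Section~\ref{sec:depth} treats $\L^*$ (Theorems~\ref{thm:depth}, \ref{thm:modal}, and~\ref{thm:functional}).

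\section{Monadic fragments}\label{sec:prelim}

We refer to \cite{CZ97} for propositional logics and to \cite{GSS09} for predicate logics. The predicate language has countably many predicate letters of each arity, and no equality, constants, or function symbols.

A \emph{predicate logic} is a set of formulas that contains $\iqc$ and is closed under modus ponens, generalization, and substitution. As usual, the formulas substituted for predicate letters may have additional free variables. The least predicate logic $\iqc+\Sigma$ containing $\Sigma$ consists of the formulas derivable in $\iqc$ from the universal closures of substitution instances of members of $\Sigma$. For an intermediate propositional logic $\L$, we put $\Q\L=\iqc+\L$. The \emph{constant domain axiom} is
\[
\cd=\forall x(p\vee A(x))\to p\vee\forall xA(x).
\]

A \emph{frame} is a poset of worlds with nonempty domains that expand along the order. The formulas valid in a frame form a predicate logic, which contains $\cd$ if the domain is constant. We only use the soundness of Kripke semantics.

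\begin{definition}
A formula is \emph{monadic} if all its predicate letters are unary and its only individual variable is $x$. The \emph{monadic fragment} $\Mon(\Q)$ of a predicate logic $\Q$ is the set of monadic formulas in $\Q$.
\end{definition}

Erasing $x$ identifies monadic formulas with propositional formulas in two modalities $\forall$ and $\exists$. Under this identification, $\Mon(\iqc)=\mipc$ \cite{Bul66}. A \emph{monadic logic} is a set of monadic formulas that contains $\mipc$ and is closed under modus ponens, generalization, and substitution of monadic formulas. Each $\Mon(\Q)$ is a monadic logic. We write $\mipc+\Sigma$ for the least monadic logic containing $\Sigma$, and call it \emph{finitely axiomatizable} if $\Sigma$ can be chosen finite.

\begin{notation}
We allow propositional letters in monadic formulas. Each of them abbreviates a sentence $\forall xA(x)$, with its own fresh letter $A$. To interpret a propositional letter by an upset is to interpret $A(d)$ by this upset for every individual $d$.
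\end{notation}

\begin{definition}
A \emph{monadic Heyting algebra} is a pair $\A=(H,H_0)$, where $H_0$ is a subalgebra of a Heyting algebra $H$ such that
\[
\forall a=\max\{h\in H_0:h\le a\}\quad\text{and}\quad\exists a=\min\{h\in H_0:a\le h\}
\]
exist for all $a\in H$.
\end{definition}

With $\forall$ and $\exists$ as operations, these algebras form a variety, and its subvarieties correspond to monadic logics. The congruences of $\A$ correspond to the filters of $H_0$. In particular, $\A$ is subdirectly irreducible iff $H_0$ is, that is, iff $H_0$ has a second largest element (see \cite{Bez98}).

\section{The formula $\varphi_\M$}\label{sec:machines}

\begin{definition}
A \emph{counter machine} $\M$ has finitely many states, including an initial state $q_0$ and a final state $q_*$, and finitely many instructions. These act on \emph{configurations} $(q,m_1,m_2)$, where $q$ is a state and $m_1,m_2\in\omega$, and are of two kinds.
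\begin{enumerate}
\item A \emph{move} is a tuple $(q,i,j,q')$, where $(i,j)$ is one of $(0,1)$, $(0,2)$, $(1,0)$, $(2,0)$. It changes the state from $q$ to $q'$. If $i=0$, it adds $1$ to $m_j$. If $j=0$, it requires $m_i>0$ and subtracts $1$ from $m_i$.
\item A \emph{test} is a tuple $(q,i,q')$ with $i\in\{1,2\}$. It requires $m_i=0$ and changes the state from $q$ to $q'$.
\end{enumerate}
A configuration is \emph{reachable} if some sequence of instructions leads to it from $(q_0,0,0)$. We say that $\M$ \emph{halts} if a configuration with state $q_*$ is reachable.
\end{definition}

The set of halting counter machines is $\Sigma^0_1$-complete \cite[Ch.~14]{Min67}.

A \emph{coloring} of a set $D$ is a map $f\colon D\to\{0,1,2\}$ that is nonzero at only finitely many points. The pair $(q,f)$ represents the configuration $(q,|f^{-1}(1)|,|f^{-1}(2)|)$, and we call it reachable if this configuration is. Thus, a move $(q,i,j,q')$ changes the color of one point from $i$ to $j$, and a test $(q,i,q')$ checks that the color $i$ is not used.

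We use one unary letter $P$, propositional letters $b,c_0,c_1,c_2,c_3$, and a propositional letter $a_q$ for each state $q$. Put
\[
C_i(x)=P(x)\wedge c_i\quad\text{and}\quad O_i(x)=\neg(P(x)\wedge\neg c_i).
\]

\begin{definition}\label{def:phi}
Let $\Gamma_\M$ be the conjunction of the following monadic sentences:
\begin{enumerate}[label={\upshape(A\arabic*)}]
\item $\neg(c_i\wedge c_j)$ for $0\le i<j\le3$;
\item $\exists x\neg\neg P(x)\to\forall x(\neg P(x)\vee\neg\neg P(x))$;
\item $\forall x\bigl(\neg C_3(x)\vee(\neg C_3(x)\to b)\bigr)\to b$;
\item $\forall x(\neg C_i(x)\to b)$ for $i=0,1,2$;
\item $(c_0\to a_{q_0})\to b$;
\item $\forall x\bigl((O_j(x)\to a_{q'})\to(O_i(x)\to a_q)\vee\neg C_j(x)\bigr)$ for each move $(q,i,j,q')$;
\item $\neg c_i\to(a_{q'}\to a_q)$ for each test $(q,i,q')$;
\item $a_{q_*}$.
\end{enumerate}
We define $\varphi_\M=\Gamma_\M\to b$.
\end{definition}

\begin{remark}
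In the intended model, a world is a set of cells in a table with four rows and infinitely many columns. The formula $P(d)$ describes column $d$, and $c_i$ describes row $i$. The letter $a_q$ fails at the worlds containing the graph of a coloring $f$ such that $(q,f)$ is reachable. The sentence (A6) says that a world containing such a graph and one suitable extra cell also contains the next graph. The role of $\kp$ is to provide a world that contains the graph, the extra cell, and nothing else. Row $3$ is used only to produce new columns.
\end{remark}

We isolate the instances of $\kp$ that are needed, in a weakened form.

\begin{definition}
A \emph{splitting formula} is a formula
\[
(\neg\chi\to\delta_1\vee\delta_2)\to(\neg\chi\to\delta_1)\vee(\neg\chi\to\delta_2)\vee b,
\]
where each $\delta_i$ has the form $\neg\theta_i$ or $\neg\theta_i\to a_q$, and $\chi,\theta_1,\theta_2$ are propositional combinations of $c_0,\dots,c_3$ and $P(x_1),P(x_2),\dots$. We write $\vdash_\M\theta$ if $\theta$ is derivable in $\iqc$ from $\Gamma_\M$ and the universal closures of splitting formulas.
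\end{definition}

By Glivenko's theorem, every classical tautology of the form $\theta\to\neg\theta'$ is a theorem of $\ipc$. For $n\ge0$, let
\[
\Delta_n=\bigwedge_{1\le k<l\le n}\neg(P(x_k)\wedge P(x_l))\ \wedge\bigwedge_{1\le k\le n}\neg C_3(x_k).
\]
In particular, $\Delta_0=\top$.

\begin{lemma}\label{lem:run}
If $\M$ halts, then $\vdash_\M\Delta_n\to b$ for some $n$.
\end{lemma}

\begin{proof}
Fix a run from $(q_0,0,0)$ to the state $q_*$, and let $n$ bound $m_1+m_2$ along it. The run is represented by a sequence of pairs $(q,f)$, where $f$ is a coloring of $\{1,\dots,n\}$, such that each move recolors one point and each test leaves $f$ unchanged. For a coloring $f$, put
\[
U_f=\neg\neg\Bigl(\bigvee_{k=1}^n C_{f(k)}(x_k)\ \vee\ \Bigl(c_0\wedge\bigwedge_{k=1}^n\neg P(x_k)\Bigr)\Bigr).
\]
Reasoning in $\vdash_\M$ under the assumption $\Delta_n$, we derive
\begin{equation}\label{eq:inv}
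(U_f\to a_q)\vee b\tag{$\dagger$}
\end{equation}
for each pair $(q,f)$ of the run, by backward induction. For the last pair, this follows from (A8). Suppose that $(q,f)$ is followed by $(q',g)$. It is enough to derive \eqref{eq:inv} from $U_g\to a_{q'}$.

If the instruction is a test $(q,i,q')$, then $g=f$ and $f$ omits $i\in\{1,2\}$. So (A1) gives $U_f\to\neg c_i$, and (A7) gives $U_f\to a_q$.

Let the instruction be a move $(q,i,j,q')$ that recolors $k$, so that $f(k)=i$ and $g(k)=j$. Put $V=\neg\neg(U_f\vee C_j(x_k))$. We have
\[
U_f\to O_i(x_k)\quad\text{and}\quad V\wedge O_j(x_k)\to U_g.
\]
By Glivenko's theorem, both may be checked classically. For the first, if $P(x_k)$ holds, then $\Delta_n$ excludes every disjunct of $U_f$ except $C_i(x_k)$. For the second, if $P(x_k)$ holds, then $O_j(x_k)$ gives the disjunct $C_j(x_k)$ of $U_g$. If $P(x_k)$ fails, then $V$ gives a disjunct of $U_f$ that is also a disjunct of $U_g$.

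From $U_g\to a_{q'}$ we now obtain $V\to(O_j(x_k)\to a_{q'})$. By (A6),
\[
V\to(O_i(x_k)\to a_q)\vee\neg C_j(x_k).
\]
Since $V$ is a negation, a splitting formula yields
\[
\bigl(V\to(O_i(x_k)\to a_q)\bigr)\ \vee\ \bigl(V\to\neg C_j(x_k)\bigr)\ \vee\ b.
\]
The first disjunct implies $U_f\to a_q$, because $U_f$ implies both $V$ and $O_i(x_k)$. The second implies $\neg C_j(x_k)$, because $C_j(x_k)$ implies $V$, and hence it implies $b$ by (A4). This proves \eqref{eq:inv}.

The first pair of the run is $(q_0,f)$ with $f$ constantly $0$. For this $f$, Glivenko's theorem gives $c_0\to U_f$. Therefore, \eqref{eq:inv} and (A5) yield $b$.
\end{proof}

\begin{lemma}\label{lem:fresh}
If $\vdash_\M\Delta_{n+1}\to b$, then $\vdash_\M\Delta_n\to b$.
\end{lemma}

\begin{proof}
Write $y$ for $x_{n+1}$ and assume $\Delta_n$. For each $k\le n$, (A2) gives $\neg\neg P(y)\to\neg P(x_k)\vee\neg\neg P(x_k)$. So a splitting formula yields
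\[
\bigl(\neg\neg P(y)\to\neg P(x_k)\bigr)\ \vee\ \bigl(\neg\neg P(y)\to\neg\neg P(x_k)\bigr)\ \vee\ b.
\]
By distributivity, there are three cases. If the first disjunct holds for every $k$, then $\neg C_3(y)$ implies $\Delta_{n+1}$, and so $\neg C_3(y)\to b$. If the second holds for some $k$, then $\neg C_3(y)$ follows from $\neg C_3(x_k)$ by Glivenko's theorem. If $b$ holds, then so does $\neg C_3(y)\to b$. Thus,
\[
\vdash_\M\Delta_n\to\neg C_3(y)\vee(\neg C_3(y)\to b).
\]
Since $y$ is not free in $\Delta_n$, we may generalize on $y$ in the consequent and apply (A3).
\end{proof}

Applying Lemma~\ref{lem:run} once and Lemma~\ref{lem:fresh} $n$ times, we arrive at:

\begin{proposition}\label{prop:derive}
If $\M$ halts, then $\varphi_\M$ is derivable in $\iqc$ from the universal closures of splitting formulas.
\end{proposition}

\section{$\Q\KP$ and independence of premise}\label{sec:KP}

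To treat $\kp$ and $\ip$ together, we take a new unary letter $R$ and put
\[
\varepsilon=\forall x(R(x)\vee\neg R(x))\wedge\exists xR(x)\wedge\exists x\neg R(x).
\]

\begin{lemma}\label{lem:halts}
If $\M$ halts, then $\Q\KP\vdash\varphi_\M$ and $\iqc+\ip\vdash\varepsilon\to\varphi_\M$.
\end{lemma}

\begin{proof}
Each splitting formula follows from an instance of $\kp$, so the first claim is a consequence of Proposition~\ref{prop:derive}. For the second, it suffices to derive all instances of $\kp$ from $\varepsilon$ in $\iqc+\ip$. Let $z$ be a fresh variable and let
\[
\eta(z)=(R(z)\to\delta_1)\wedge(\neg R(z)\to\delta_2).
\]
The last two conjuncts of $\varepsilon$ give $\delta_1\vee\delta_2\to\exists z\,\eta(z)$. Hence, by $\ip$, the formula $\neg\chi\to\delta_1\vee\delta_2$ implies $\exists z(\neg\chi\to\eta(z))$. Distinguishing the cases $R(z)$ and $\neg R(z)$, we obtain $(\neg\chi\to\delta_1)\vee(\neg\chi\to\delta_2)$.
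\end{proof}

\begin{definition}
Let $\Omega=\Z\times\{0,1,2,3\}$. We call $(d,i)\in\Omega$ the \emph{cell} in \emph{column} $d$ and \emph{row} $i$. The \emph{powerset frame} $\Pow$ has the nonempty subsets of $\Omega$ as worlds, with $X\le Y$ iff $X\supseteq Y$, and has constant domain $\Z$.
\end{definition}

The next lemma is the usual argument for the validity of $\kp$ in powerset frames.

\begin{lemma}\label{lem:flat}
Consider a model on a subframe of $\Pow$ that contains all singletons. For a formula $\chi$ with parameters from $\Z$, let $N_\chi=\{z\in\Omega:\{z\}\nVdash\chi\}$.
\begin{enumerate}
\item $X\Vdash\neg\chi$ iff $X\subseteq N_\chi$.
\item Suppose that, for every world $X$, the set $X\cap N_\chi$ is empty or is a world. Then all instances of $\kp$ and $\ip$ with $\chi$ in place of $p$ hold at every world.
\end{enumerate}
In particular, $\kp$, $\ip$, and $\cd$ are valid in $\Pow$.
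\end{lemma}

\begin{proof}
(1). If a world forces $\chi$, then so do all its singleton subsets. Thus, some world above $X$ forces $\chi$ iff some singleton subset of $X$ does.

(2). By (1), $X\Vdash\neg\chi\to\theta$ iff $X\cap N_\chi$ is empty or forces $\theta$. The claim follows because a world forcing a disjunction or an existential formula forces one of its disjuncts or instances, and the domain is constant and nonempty.
\end{proof}

We identify a coloring of $\Z$ with its graph, which is a world of $\Pow$. A world is \emph{large} if it contains $\Z\times\{0,1,2\}$ and infinitely many cells of row $3$.

\begin{lemma}\label{lem:model}
If $\M$ does not halt, then $\Pow$ refutes $\varepsilon\to\varphi_\M$.
\end{lemma}

\begin{proof}
Define a valuation as follows:
\begin{align*}
X\Vdash P(d)&\iff X\text{ is contained in column }d,\\
X\Vdash c_i&\iff X\text{ is contained in row }i,\\
X\Vdash R(d)&\iff d=0,\\
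X\nVdash b&\iff X\text{ is large},\\
X\nVdash a_q&\iff X\supseteq f\text{ for some coloring $f$ with $(q,f)$ reachable}.
\end{align*}
It is persistent and makes $\varepsilon$ true. By Lemma~\ref{lem:flat}(1), $X\Vdash\neg C_i(d)$ iff $(d,i)\notin X$. Also, $X\Vdash O_i(d)$ iff $X$ has no cell in column $d$ other than $(d,i)$. Since the root $\Omega$ is large, it remains to verify that (A1)--(A8) hold at every world.

The sentences (A1) and (A4) are immediate. If $X\Vdash\neg\neg P(d)$, then $X$ lies in column $d$, and so it forces $\neg P(d')$ for all $d'\ne d$. This gives (A2).

For (A3) and (A5), we show that their antecedents fail at each large $X$. Choose $d$ with $(d,3)\in X$. Then $X\nVdash\neg C_3(d)$, and the large world $X\setminus\{(d,3)\}$ shows that $X\nVdash\neg C_3(d)\to b$. Moreover, $\Z\times\{0\}\subseteq X$ forces $c_0$ and refutes $a_{q_0}$.

For (A6), suppose that $X$ refutes both $O_i(d)\to a_q$ and $\neg C_j(d)$. Then $X$ contains $(d,j)$ and a coloring $f$ such that $(q,f)$ is reachable and $f(d)=i$. Let $g$ be obtained from $f$ by giving $d$ the color $j$. Then $g\subseteq X$, the pair $(q',g)$ is reachable, and $g\Vdash O_j(d)$. So $X\nVdash O_j(d)\to a_{q'}$.

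For (A7), suppose that $X\Vdash\neg c_i$ and $X\supseteq f$ with $(q,f)$ reachable. Then $f$ omits $i$, so $(q',f)$ is reachable and $X\nVdash a_{q'}$. Finally, (A8) holds because $\M$ does not halt.
\end{proof}

\begin{theorem}\label{thm:undec}
Let $\Q$ be a predicate logic that contains $\kp$ or $\ip$ and is valid in $\Pow$. Then $\Mon(\Q)$ is undecidable. The monadic fragments of
\[
\Q\KP,\qquad\iqc+\ip,\qquad\Q\KP+\ip,
\]
and of their extensions by $\cd$, are $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:halts} and~\ref{lem:model}, $\M$ halts iff $\varepsilon\to\varphi_\M$ belongs to $\Mon(\Q)$. The six logics listed are recursively enumerable, and they are valid in $\Pow$ by Lemma~\ref{lem:flat}.
\end{proof}

Undecidability alone does not rule out a finite axiomatization. For this we use frames that satisfy $\kp$ and $\ip$ for a bounded number of parameters.

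\begin{definition}
For $k\ge1$, let $\Pow_k$ be the subframe of $\Pow$ consisting of the worlds that have either at most $k$ or infinitely many cells in row $1$. Permutations of $\Z$ act on $\Pow_k$ by permuting the columns. A model on $\Pow_k$ is \emph{symmetric} if
\[
X\Vdash A(d_1,\dots,d_n)\iff\pi X\Vdash A(\pi d_1,\dots,\pi d_n)
\]
for all predicate letters $A$ and all permutations $\pi$ that fix $0$. Let $\mathsf{S}_k$ be the set of monadic formulas true in all symmetric models on $\Pow_k$.
\end{definition}

The displayed equivalence extends to all formulas by induction. Therefore, reinterpreting unary letters by monadic formulas turns a symmetric model into a symmetric model. It follows that $\mathsf{S}_k$ is a monadic logic.

\begin{lemma}\label{lem:few}
Every instance of $\kp$ or $\ip$ with fewer than $k$ free variables is true in every symmetric model on $\Pow_k$.
\end{lemma}

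\begin{proof}
Let $\chi$ have fewer than $k$ parameters, and let $F$ consist of these parameters and $0$. Then $|F|\le k$, and $N_\chi$ is invariant under all permutations that fix $F$ pointwise. So $\{d:(d,1)\in N_\chi\}$ is either contained in $F$ or cofinite. In both cases, for each world $X$ of $\Pow_k$, the set $X\cap N_\chi$ has at most $k$ or infinitely many cells in row $1$. Now apply Lemma~\ref{lem:flat}(2).
\end{proof}

\begin{lemma}\label{lem:overflow}
For each $k\ge1$ there is a halting machine $\M$ such that $\varepsilon\to\varphi_\M$ is not in $\mathsf{S}_k$.
\end{lemma}

\begin{proof}
Let $\M$ count up to $k+1$, count down to $0$, and test for zero. That is, its instructions are the moves $(q_l,0,1,q_{l+1})$ for $0\le l\le k$, the moves $(q_l,1,0,q_{l+1})$ for $k<l\le2k+1$, and the test $(q_{2k+2},1,q_*)$. Clearly $\M$ halts.

On $\Pow_k$, interpret $P$, $R$, $b$, the $c_i$, and $a_{q_0},\dots,a_{q_k}$ as in Lemma~\ref{lem:model}. For $l>k$, let $a_{q_l}$ fail exactly at the worlds with infinitely many cells in row $1$. Let $a_{q_*}$ hold everywhere. This model is symmetric, satisfies $\varepsilon$ and (A8), and refutes $b$ at $\Omega$. The verification of (A1)--(A5), and of (A6) for $l<k$, is unchanged, since all the worlds it uses belong to $\Pow_k$.

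Consider (A6) for a move $(q_l,i,j,q_{l+1})$ with $l\ge k$. Suppose that $X$ refutes $O_i(d)\to a_{q_l}$ and $\neg C_j(d)$. We claim that $X$ has infinitely many cells in row $1$. This is clear if $l>k$. If $l=k$, then $X$ contains $(d,1)$ and a coloring $f$ with $f(d)=0$ and $|f^{-1}(1)|=k$. So $X$ has more than $k$ cells in row $1$, and the claim follows from the definition of $\Pow_k$. Removing column $d$ from $X$ now gives a world that forces $O_j(d)$ and refutes $a_{q_{l+1}}$, as required.

Finally, a world forcing $\neg c_1$ has no cells in row $1$, and hence forces $a_{q_{2k+2}}$. This gives (A7).
\end{proof}

\begin{theorem}\label{thm:nfa}
The monadic fragments of $\Q\KP$, $\iqc+\ip$, $\Q\KP+\ip$, and of their extensions by $\cd$, are not finitely axiomatizable.
\end{theorem}

\begin{proof}
Let $\Q$ be one of these logics, and suppose that $\Mon(\Q)=\mipc+\Sigma$ with $\Sigma$ finite. The members of $\Sigma$ are derivable in $\iqc$ from the closures of finitely many instances of $\kp$, $\ip$, and $\cd$. Choose $k\ge1$ greater than the number of free variables in each of these instances. By Lemma~\ref{lem:few} and the validity of $\cd$ in $\Pow_k$, we have $\Sigma\subseteq\mathsf{S}_k$. Hence, $\Mon(\Q)\subseteq\mathsf{S}_k$, which contradicts Lemmas~\ref{lem:halts} and~\ref{lem:overflow}.
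\end{proof}

\section{Tabular logics}\label{sec:tabular}

Let $\bd_0=\bot$ and $\bd_{n+1}=p_{n+1}\vee(p_{n+1}\to\bd_n)$. A poset validates $\bd_n$ iff its chains have at most $n$ elements, and the Heyting algebras validating $\bd_n$ form a locally finite variety. A logic is \emph{locally tabular} if its variety is locally finite, and \emph{tabular} if its variety is generated by a finite algebra. A tabular intermediate logic is finitely axiomatizable and contains some $\bd_n$ (see \cite{CZ97} for these facts).

The following lemma belongs to the theory of local tabularity developed in \cite{Bez98,BG01}. We include its short proof.

\begin{lemma}\label{lem:loctab}
The logic $\mipc+\bd_n$ is locally tabular. Consequently, if $\Sigma$ is a set of monadic formulas in finitely many letters, then $\mipc+\bd_n+\Sigma$ is finitely axiomatizable and decidable.
\end{lemma}

\begin{proof}
Let $\mathbb{V}_m$ be the variety of those $(H,H_0)$ for which $H\vDash\bd_n$ and $H_0\vDash\bd_m$. We show by induction on $m$ that $\mathbb{V}_m$ is locally finite. The case $m=n$ is the first claim.

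The variety $\mathbb{V}_0$ is trivial. Let $\A=(H,H_0)\in\mathbb{V}_{m+1}$ be $k$-generated and subdirectly irreducible, and let $s$ be the second largest element of $H_0$. Evaluating $p_{m+1}$ as $s$ shows that $s$ lies below every value of $\bd_m$ in $H_0$. So $\A/\up s\in\mathbb{V}_m$, and its size is bounded in terms of $k$. Since the image of $H_0$ in this quotient has $|H_0|-1$ elements, $|H_0|$ is bounded too. As a Heyting algebra, $H$ is generated by $H_0$ and the $k$ generators of $\A$. Thus, $|H|$ is bounded in terms of $k$, and so $\mathbb{V}_{m+1}$ is locally finite.

It follows that $\Sigma$ is finite up to equivalence in $\mipc+\bd_n$. Therefore, $\mipc+\bd_n+\Sigma$ is finitely axiomatizable and has the finite model property, so it is decidable.
\end{proof}

\begin{definition}
Let $\A=(H,H_0)$ be a monadic Heyting algebra, and let $e_1,\dots,e_m\in H$ satisfy $\bigvee_j\exists e_j=1$. We write $\A[e_1,\dots,e_m]$ for the Heyting algebra $\prod_jH/\up e_j$ together with the diagonal image of $H_0$.
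\end{definition}

The diagonal map is one-to-one on $H_0$, since it sends $h$ to $1$ iff $\bigvee_j\exists e_j\le h$. The resulting pair is a monadic Heyting algebra, whose quantifiers send the tuple represented by $(a_1,\dots,a_m)$ to
\[
\bigwedge_j\forall(e_j\to a_j)\quad\text{and}\quad\bigvee_j\exists(e_j\wedge a_j).
\]

\begin{lemma}\label{lem:copies}
Let $\L$ be an intermediate logic. If $\A$ validates $\Mon(\Q\L)$, then so does $\A[e_1,\dots,e_m]$.
\end{lemma}

\begin{proof}
Take fresh unary letters $E_1,\dots,E_m$. For a map $\iota$ from individual variables to $\{1,\dots,m\}$, define a translation $(-)^\iota$ that commutes with the connectives and satisfies
\begin{align*}
A(y_1,\dots,y_n)^\iota&=A_{\iota(y_1),\dots,\iota(y_n)}(y_1,\dots,y_n),\\
(\forall y\,\theta)^\iota&=\textstyle\bigwedge_j\forall y\bigl(E_j(y)\to\theta^{\iota[y\mapsto j]}\bigr),\\
(\exists y\,\theta)^\iota&=\textstyle\bigvee_j\exists y\bigl(E_j(y)\wedge\theta^{\iota[y\mapsto j]}\bigr),
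\end{align*}
where the indexed letters are fresh. If $\Q\L\vdash\theta$, then for all $\iota$,
\[
\Q\L\vdash\Bigl(\bigvee_j\exists xE_j(x)\Bigr)\wedge\bigwedge_{y\text{ free in }\theta}E_{\iota(y)}(y)\ \to\ \theta^\iota.
\]
This is the usual induction on derivations for relativized quantifiers. Instances of theorems of $\L$ are translated into instances of the same theorems. In modus ponens, the first conjunct eliminates the variables that are free in the premises but not in the conclusion.

Now let $\theta\in\Mon(\Q\L)$, and fix a valuation in $\A[e_1,\dots,e_m]$. In $\A$, evaluate $E_j$ as $e_j$, and evaluate $A_j$ as a representative of the $j$th coordinate of the value of $A$. By the description of the quantifiers above, if $\iota(x)=j$, then the value of $\theta^\iota$ represents the $j$th coordinate of the value of $\theta$. The displayed theorem of $\Q\L$ is monadic, and hence valid in $\A$. So the value of $\theta^\iota$ is above $e_j$. Thus, every coordinate of the value of $\theta$ is $1$.
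\end{proof}

\begin{theorem}\label{thm:tabular}
If $\L$ is a tabular intermediate logic, then $\Mon(\Q\L)$ is finitely axiomatizable and decidable.
\end{theorem}

\begin{proof}
By J\'onsson's Lemma, there is a finite bound $N$ on the size of subdirectly irreducible $\L$-algebras. Let $\A=(H,H_0)$ be a finite subdirectly irreducible algebra of $\mipc+\L$, so $|H_0|\le N$. Consider the Heyting homomorphisms from $H$ onto subdirectly irreducible algebras. Call two of them equivalent if their restrictions to $H_0$ agree up to an isomorphism of the codomains. The number of equivalence classes is bounded in terms of $N$.

Choose one homomorphism in each class and one preimage of each element of its codomain. Let $H'$ be the Heyting subalgebra generated by these preimages and $H_0$. Then $\B=(H',H_0)$ is a subalgebra of $\A$, and $|H'|\le K$ for a number $K$ that depends only on $\L$. Each subdirectly irreducible Heyting quotient of $H$ is isomorphic over $H_0$ to some $H'/\up e$. Therefore, there is a Heyting embedding
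\[
H\longrightarrow\prod_{j=1}^mH'/\up e_j
\]
that is diagonal on $H_0$. Since it sends $\bigvee_j\exists e_j$ to $1$, we have $\bigvee_j\exists e_j=1$. It preserves the quantifiers, because on both sides they are determined by $H_0$ and the order. Thus, $\A$ embeds into $\B[e_1,\dots,e_m]$.

Let $\Sigma$ consist of the members of $\Mon(\Q\L)$ in $K$ fixed letters. If $\A$ validates $\Sigma$, then so does $\B$. As $|H'|\le K$, identifying letters with equal values shows that $\B$ validates $\Mon(\Q\L)$. By Lemma~\ref{lem:copies}, so does $\A$. Since $\mipc+\L+\Sigma$ is locally tabular, it is determined by its finite subdirectly irreducible algebras, and hence equals $\Mon(\Q\L)$. The result follows from Lemma~\ref{lem:loctab}.
\end{proof}

\section{Failure of decidability in finite depth}\label{sec:depth}

We now show that tabularity cannot be weakened to local tabularity in Theorem~\ref{thm:tabular}, even for finitely axiomatizable logics. The point is that Proposition~\ref{prop:derive} needs only a weak form of $\kp$.

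\begin{definition}
For $i=1,2$, let $\delta_i=r_i\to\neg s_i\vee\neg t_i$. Put
\[
\kp^-=(\neg p\to\delta_1\vee\delta_2)\to(\neg p\to\delta_1)\vee(\neg p\to\delta_2)\vee\bd_3
\]
and $\L^*=\ipc+\bd_5+\kp^-$.
\end{definition}

\begin{definition}
Let $e$ be a new propositional letter and let $a_q^*=a_q\to\neg e\vee\neg\neg e$. Let $\varphi_\M^*$ be obtained from $\varphi_\M$ by replacing each $a_q$ with $a_q^*$, and define
\[
\psi_\M=(\bd_3\to b)\to\varphi_\M^*.
\]
\end{definition}

\begin{lemma}\label{lem:halts2}
If $\M$ halts, then $\Q\L^*\vdash\psi_\M$.
\end{lemma}

\begin{proof}
The formula $\neg\theta$ is equivalent to $\top\to\neg\theta\vee\neg\theta$, and $\neg\theta\to a_q^*$ is equivalent to $(\neg\theta\wedge a_q)\to\neg e\vee\neg\neg e$. Both are instances of $\delta_i$. Thus, once each $a_q$ is replaced with $a_q^*$, every splitting formula follows propositionally from an instance of $\kp^-$ and the sentence $\bd_3\to b$. It remains to make the same replacement in the derivation of Proposition~\ref{prop:derive}.
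\end{proof}

The countermodel will have infinite depth, but no finite set of parameters will be able to detect this.

\begin{definition}
Add a new point $*$ to $\Omega$, and for $n\in\omega$ let
\[
\Omega_n=\{*\}\cup(\Z\times\{0,1,2\})\cup\{(d,3):d\ge n\}.
\]
A world of the frame $\G$ is a pair $v=(X,l)$, with \emph{support} $|v|=X$ and \emph{level} $l$, of one of the following forms:
\begin{enumerate}
\item $(\{z\},1)$, where $z\in\Omega\cup\{*\}$;
\item $(X,2)$ or $(X,3)$, where $\varnothing\ne X\subseteq\Omega\cup\{*\}$;
\item $w_n=(\Omega_n,4)$, where $n\in\omega$.
\end{enumerate}
We put $u<v$ if $|u|\supseteq|v|$ and $u$ has greater level than $v$, or if $u=w_n$ and $v=w_m$ with $n<m$. The domain of $w_n$ is $\{d\in\Z:d\le n\}$, and all other worlds have domain $\Z$.
\end{definition}

The maximal worlds above $v$ are the $(\{z\},1)$ with $z\in|v|$. So, as in Lemma~\ref{lem:flat}(1), $v$ forces a negation iff all these worlds do.

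\begin{lemma}\label{lem:kpminus}
The formula $\kp^-$ is valid in $\G$.
\end{lemma}

\begin{proof}
Worlds of level at most $3$ force $\bd_3$. Suppose that $w_n$ refutes both $\neg p\to\delta_1$ and $\neg p\to\delta_2$. For $i=1,2$, choose $v_i\ge w_n$ that forces $\neg p$ and $r_i$ and refutes $\neg s_i$ and $\neg t_i$. If $v_i$ has level $3$ or $4$, then $(|v_i|,2)$ has the same properties. So we may assume that $v_1$ and $v_2$ have level at most $2$. The world $(|v_1|\cup|v_2|,3)$ then lies above $w_n$ and below $v_1$ and $v_2$, and it forces $\neg p$. Thus, $w_n$ refutes $\neg p\to\delta_1\vee\delta_2$.
\end{proof}

For a coloring $f$ of $\Z$, let $v_f=(f\cup\{*\},2)$. We count $*$ as belonging to row $0$ and to no column.

\begin{definition}
The model $\G_\M$ on $\G$ is given by
\begin{align*}
v\Vdash P(d)&\iff|v|\text{ is contained in column }d,\\
v\Vdash c_i&\iff|v|\text{ is contained in row }i,\\
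v\Vdash e&\iff|v|=\{*\},\\
v\Vdash p_l&\iff v\text{ has level at most }l\quad(l=1,2,3),\\
v\Vdash b&\iff v\text{ has level at most }3,\\
v\Vdash a_q&\iff v\text{ has level $1$, or $v=v_f$ with $(q,f)$ reachable}.
\end{align*}
All other letters are false everywhere.
\end{definition}

\begin{lemma}\label{lem:model2}
If $\M$ does not halt, then $\G_\M$ refutes $\psi_\M$.
\end{lemma}

\begin{proof}
The letter $b$ fails exactly at the worlds $w_n$. Each of them begins a chain with levels $4,3,2,1$, and hence refutes $\bd_3$. So $\bd_3\to b$ holds everywhere. Observe that
\[
v\nVdash a_q^*\iff v\le v_f\text{ for some $f$ with $(q,f)$ reachable}.
\]
We verify (A1)--(A8) with $a_q^*$ in place of $a_q$. For (A1), (A2), (A4), (A7), and (A8), the argument of Lemma~\ref{lem:model} applies to supports.

The individual $n$ belongs to the domain of $w_n$. Moreover, $w_n\nVdash\neg C_3(n)$, while $w_{n+1}$ forces $\neg C_3(n)$ and refutes $b$. This gives (A3). If $f$ is constantly $0$, then $v_f$ lies above every $w_n$, forces $c_0$, and refutes $a_{q_0}^*$. This gives (A5).

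For (A6), suppose that $v$ refutes $O_i(d)\to a_q^*$ and $\neg C_j(d)$. Then $(d,j)\in|v|$, and $v\le v_f$ for some $f$ with $(q,f)$ reachable and $f(d)=i$. Since $i\ne j$, we have $v\ne v_f$, so $v$ has level at least $3$. Let $g$ be obtained from $f$ by giving $d$ the color $j$. Then $|v|\supseteq|v_g|$, and so $v<v_g$. As $v_g$ forces $O_j(d)$ and refutes $a_{q'}^*$, we conclude that $v\nVdash O_j(d)\to a_{q'}^*$.
\end{proof}

We may also read $\G_\M$ as a model of the predicate modal language. The next lemma applies to both readings.

\begin{lemma}\label{lem:shift}
Let $\theta$ be an intuitionistic or modal formula with parameters from the domain of $w_n$. Then $\theta$ has the same truth value at all $w_m$ with $m>n$.
\end{lemma}

\begin{proof}
Let $m>n$. The parameters form a finite subset of the infinite set $\{d:d<m\}$. So there is a bijection from $\{d:d<m\}$ onto $\{d:d\le m\}$ that fixes them. Extend it to a permutation $\pi$ of $\Z$ by putting $\pi(d)=d+1$ for $d\ge m$, and let $\pi$ act on supports by permuting the columns and fixing $*$.

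For $l\ge m$, this sends the support and domain of $w_l$ onto those of $w_{l+1}$. It preserves the valuation, since reachability of $(q,f)$ depends only on $q$ and the sizes of $f^{-1}(1)$ and $f^{-1}(2)$. Thus, $\pi$ induces an isomorphism from the submodel generated by $w_m$ onto the submodel generated by $w_{m+1}$, and this isomorphism fixes the parameters.
\end{proof}

\begin{lemma}\label{lem:sound}
All theorems of $\Q\L^*$ are true in $\G_\M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kpminus}, it is enough to consider instances of $\bd_5$. Suppose that $\bd_5(\theta_1,\dots,\theta_5)$ fails at $v$, where the $\theta_i$ have parameters from the domain of $v$. Then there is a chain $v=v_5<v_4<\dots<v_0$ with $v_i\nVdash\theta_i$ and $v_{i-1}\Vdash\theta_i$ for $1\le i\le5$. At most three of its members have level below $4$, so $v_5,v_4,v_3$ have level $4$. But $\theta_4$ distinguishes $v_4$ from $v_3$, contradicting Lemma~\ref{lem:shift}.
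\end{proof}

\begin{theorem}\label{thm:depth}
\hfill\begin{enumerate}
\item The logic $\mipc+\L^*$ is locally tabular, and all its finitely axiomatizable extensions are decidable.
\item The fragment $\Mon(\Q\L^*)$ is $\Sigma^0_1$-complete.
\item The fragment $\Mon(\Q\L^*)$ is not axiomatizable over $\mipc$ by any set of formulas in finitely many letters.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) follows from Lemma~\ref{lem:loctab}. By Lemmas~\ref{lem:halts2}, \ref{lem:model2}, and~\ref{lem:sound}, $\M$ halts iff $\psi_\M\in\Mon(\Q\L^*)$. Since $\Q\L^*$ is recursively enumerable, this proves (2). Finally, (3) follows from (2) and Lemma~\ref{lem:loctab}.
\end{proof}

We next pass to modal companions. The G\"odel translation $(-)^t$ is extended to quantifiers by $(\forall x\theta)^t=\Box\forall x\theta^t$ and $(\exists x\theta)^t=\exists x\theta^t$, so it sends monadic formulas to monadic formulas. If $\L=\ipc+\Sigma$, then the modal companions of $\L$ are the normal logics between
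\[
\tau\L=\mathsf{S4}+\Sigma^t\quad\text{and}\quad\sigma\L=\tau\L+\grz,
\]
where $\grz=\Box(\Box(p\to\Box p)\to p)\to p$ (see \cite[Sec.~9.6]{CZ97}). We write $\Q\mathsf{M}$ for the least predicate extension of a modal logic $\mathsf{M}$. The translation sends theorems of $\iqc$ to theorems of $\mathsf{QS4}$, and $\mathsf{QS4}\vdash\theta^t\leftrightarrow\Box\theta^t$ for all $\theta$ (see \cite[Sec.~2.11]{GSS09}). Consequently, $\Q\L\vdash\theta$ implies $\Q\tau\L\vdash\theta^t$. We do not need the converse.

\begin{theorem}\label{thm:modal}
\hfill\begin{enumerate}
\item The monadic fragment of $\Q\tau\KP$ is undecidable.
\item Every predicate modal logic between $\Q\tau\L^*$ and $\Q\sigma\L^*$ has an undecidable monadic fragment.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that a world of an intuitionistic model forces $\theta$ iff it satisfies $\theta^t$ in the modal reading of that model.

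(1). If $\M$ halts, then $\Q\tau\KP\vdash\varphi_\M^t$ by Lemma~\ref{lem:halts}. Otherwise, by Lemma~\ref{lem:model}, $\varphi_\M^t$ is refuted in $\Pow$, which validates $\Q\tau\KP$.

(2). If $\M$ halts, then $\Q\tau\L^*\vdash\psi_\M^t$ by Lemma~\ref{lem:halts2}. Otherwise, $\G_\M$ refutes $\psi_\M^t$ by Lemma~\ref{lem:model2}. So it suffices to show that all modal instances of $(\kp^-)^t$, $\bd_5^t$, and $\grz$ are true in $\G_\M$. For $(\kp^-)^t$, this follows from Lemma~\ref{lem:kpminus}. For $\bd_5^t$, apply the proof of Lemma~\ref{lem:sound} to the upsets defined by the formulas $\Box\theta_i$.

Suppose that $\grz(\theta)$ fails at $v$. Then every $u\ge v$ that refutes $\theta$ also refutes $\Box(\theta\to\Box\theta)$. This yields an infinite ascending chain from $v$ along which the truth value of $\theta$ alternates. Every member of such a chain has level $4$, contradicting Lemma~\ref{lem:shift}.
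\end{proof}

Our last result concerns functional representations in the sense of \cite[Sec.~3]{CMT24}.

\begin{definition}
Let $G$ be a Heyting algebra validating $\L$, let $D$ be a nonempty set, and let $H$ be a subalgebra of $G^D$. Suppose that, for each $f\in H$, the meet $\bigwedge_df(d)$ and the join $\bigvee_df(d)$ exist in $G$, and that the corresponding constant functions $\forall f$ and $\exists f$ belong to $H$. A monadic Heyting algebra isomorphic to such an $(H,\forall,\exists)$ is called \emph{$\L$-functional}.
\end{definition}

If the variety of $\L$-algebras has the superamalgamation property, then every algebra of $\mipc+\L$ is $\L$-functional \cite[Sec.~4]{CMT24}. In general, there is no effective criterion even for finite algebras.

\begin{theorem}\label{thm:functional}
It is undecidable whether a finite monadic Heyting algebra is $\L^*$-functional.
\end{theorem}

\begin{proof}
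We show that $\M$ does not halt iff $\psi_\M$ is refuted in some finite $\L^*$-functional algebra. A decision procedure would then make the set of nonhalting machines recursively enumerable.

Suppose that $\M$ halts. The derivation of $\psi_\M$ in Lemmas~\ref{lem:run}, \ref{lem:fresh}, and~\ref{lem:halts2} involves only propositional combinations of formulas $\theta(x_k)$ with $\theta$ monadic. Given a valuation in a functional algebra $H\subseteq G^D$, each such combination has a value in $G$ under every assignment of the $x_k$ in $D$. Apart from propositional reasoning in $\L^*$, the derivation uses only the following, for monadic $\theta$: the formulas $\forall x\theta\to\theta(x_k)$ and $\theta(x_k)\to\exists x\theta$, and the passage from $\gamma\to\theta(y)$ to $\gamma\to\forall x\theta$ when $y$ is not free in $\gamma$. These are sound because the quantifiers are meets and joins. Thus, $\psi_\M$ is valid in every $\L^*$-functional algebra.

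Suppose that $\M$ does not halt, so $\Q\L^*\nvdash\psi_\M$. Let $G$ be the Lindenbaum--Tarski algebra of all formulas modulo $\Q\L^*$, and let $D$ be the set of individual variables. In $G$ we have $[\forall x\theta]=\bigwedge_{y\in D}[\theta(y)]$ and $[\exists x\theta]=\bigvee_{y\in D}[\theta(y)]$, as is seen by choosing $y$ fresh for a given lower or upper bound. So the functions $y\mapsto[\theta(y)]$ with $\theta$ monadic form an $\L^*$-functional algebra that refutes $\psi_\M$. Its subalgebra generated by the letters of $\psi_\M$ is again $\L^*$-functional and refutes $\psi_\M$. By Lemma~\ref{lem:loctab}, this subalgebra is finite.
\end{proof}

We end with some questions that our arguments leave unanswered.
\begin{itemize}
\item By Theorem~\ref{thm:nfa}, the calculus $\mipc+\KP$ is strictly weaker than $\Mon(\Q\KP)$. Is it decidable?
\item The frame $\Pow$ does not validate $\grz$. Is the monadic fragment of $\Q\sigma\KP$ undecidable?
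\item What is the least depth of a finitely axiomatizable intermediate logic $\L$ for which $\Mon(\Q\L)$ is undecidable?
\item Is $\Mon(\iqc+\bd_n)$ finitely axiomatizable for every $n$?
\end{itemize}

\end{document}
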